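\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\ve}{\varepsilon}
\newcommand{\tphi}{\widetilde\phi}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\val}{val}
\newcommand{\tHam}{\widetilde{\Ham}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Quasi-morphisms and quasi-states for blow-ups]{Quasi-morphisms and symplectic quasi-states for blow-ups of arbitrary compact symplectic manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

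\begin{abstract}
We prove that every sufficiently small one-point blow-up $M$ of a compact symplectic manifold with boundary, of dimension $2n\ge4$, carries a non-linear symplectic quasi-state and a Hofer-Lipschitz homogeneous quasi-morphism on $\tHam_c(M)$ which is not a homomorphism. No convexity, semi-positivity or topological assumption is made. For convex manifolds it suffices that the capacity of the blown-up ball can be enlarged by a factor greater than $n/(n-1)$, and for completed Liouville domains every size works. We also extend Lanzat's theorem on blown-up cotangent disk bundles to all closed bases of dimension at least two, and answer his question about the blown-up ball.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $(M,\omega)$ be a connected symplectic manifold which is not closed. We write $\Ham_c(M)$ for the group generated by Hamiltonians $H$ with compact support in the interior of $M$, and $\tphi_H$ for the element of its universal cover $\tHam_c(M)$ defined by $H$. The space $C_{cc}(M)$ consists of the continuous functions $F$ that equal a constant $\mathfrak n_F$ outside a compact subset of the interior.

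On closed manifolds, Entov and Polterovich \cite{EP1,EP2} obtained quasi-morphisms and quasi-states from quantum homology. McDuff observed that one field summand suffices, and that blow-ups of non-uniruled manifolds have one (see \cite{EP3}). Usher \cite{U} extended this to all one-point blow-ups of closed manifolds.

For non-closed $M$ a field summand is not enough, because the resulting quasi-morphism may be zero. Lanzat \cite{L} set up the construction on compact, convex, strongly semi-positive manifolds. He proved non-triviality, and descent to $\Ham_c$, for the blow-up of a cotangent disk bundle $D^*X$ relative to the zero section. His base $X$ has even dimension at least four, and either it is a $\ZZ_2$-homology sphere or its $\ZZ_2$-homology ring is generated in codimension one. He left open whether his quasi-morphism is non-trivial on the blown-up four-ball. In the opposite direction, Zapolsky has shown that a complete Liouville manifold has no non-zero stable homogeneous quasi-morphism (see \cite[\S1.6.1]{D}).

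\subsection{Constructions and main results}
Our purpose is to show that the blow-up alone produces these objects, whatever the rest of the manifold may be. We begin with the terminology.

\begin{defn}
A \emph{homogeneous quasi-morphism} is a real function $q$ on a group such that $q(g^k)=kq(g)$ for $k\in\ZZ$ and the \emph{defect} $\sup|q(gh)-q(g)-q(h)|$ is finite. We call such a function on $\tHam_c(M)$ \emph{admissible} if it has the following properties.

\textbf{(Stability)} $q(\tphi_H)-q(\tphi_K)\le\int_0^1\max(H_t-K_t)\,dt$.

\textbf{(Vanishing)} $q(\tphi_H)=0$ if all $H_t$ are supported in one displaceable compact set.

\textbf{(Invariance)} $q(\tphi_{H\circ\psi})=q(\tphi_H)$ for $\psi$ in the identity component $\Symp^0_c(M)$ of the compactly supported symplectomorphism group.
\end{defn}

\begin{defn}
A \emph{symplectic quasi-state} is a monotone $\Symp_c^0(M)$-invariant functional $\zeta:C_{cc}(M)\to\RR$ with $\zeta(1)=1$, which is linear on Poisson commuting smooth functions and zero on functions with displaceable compact support. A compact set $Y$ is \emph{superheavy} if $\zeta(F)\le\max_YF$ for all $F$.
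\end{defn}

An admissible $q$ defines the quasi-state $\zeta(F)=\mathfrak n_F+q(\tphi_{F-\mathfrak n_F})$. \emph{If $q\ne0$, then $q$ is not a homomorphism and $\zeta$ is non-linear} (Lemma~\ref{formal}). So the task is to find non-zero admissible quasi-morphisms.

Throughout, $W$ is a compact connected symplectic manifold of dimension $2n\ge4$ with non-empty boundary, and $B(R)=\{\pi|z|^2\le R\}\subset\CC^n$ is a ball embedded symplectically in its interior. For $0<\delta<R$, let $W_\delta$ be the blow-up along $B(\delta)$. Put
$$
a=\frac{\delta}{n-1},\qquad \TT_a=\{\pi|z_1|^2=\dots=\pi|z_n|^2=a\}.
$$
If $R>na$, then $\TT_a$ is a Lagrangian torus in $W_\delta$.

\begin{thm}\label{A}
For every $W$ and every embedded ball there is $\delta_0>0$ such that, for all $\delta<\delta_0$, the group $\tHam_c(W_\delta)$ has an admissible quasi-morphism for which $\TT_a$ is superheavy. It is not a homomorphism, and its quasi-state is non-linear.
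\end{thm}

The theorem applies to manifolds that embed in no closed symplectic manifold of the same dimension, such as a slice of the symplectization of an overtwisted three-sphere \cite{ABW}. When an embedding exists, the range of sizes is explicit. Recall that $W$ is \emph{convex} if a Liouville field defined near $\partial W$ points outwards.

\begin{thm}\label{B}
Suppose that $W$ is convex or, more generally, embeds in a closed symplectic $2n$-manifold. If $R>\frac n{n-1}\delta$, then $\tHam_c(W_\delta)$ has a non-zero admissible quasi-morphism. If $R>\frac{n+1}{n-1}\delta$, then $\TT_a$ is superheavy for it.
\end{thm}

\begin{cor}\label{complete}
Every one-point blow-up, of any size, of the completion of a connected Liouville domain of dimension at least four has a non-zero admissible quasi-morphism.
\end{cor}

The next result concerns Lanzat's own quasi-morphism. We call $W$ \emph{aspherical} if $\omega$ and $c_1$ vanish on $\pi_2(W)$.

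\begin{thm}\label{C}
Let $W$ be convex and aspherical. For every $\delta<R$, Lanzat's construction over $\ZZ_2$ gives an admissible quasi-morphism $q$ on $\tHam_c(W_\delta)$, and $q$ descends to $\Ham_c(W_\delta)$. Moreover:
\begin{itemize}
\item[(i)] $q\neq0$ if $R>\frac n{n-1}\delta$, and $\TT_a$ is superheavy if $R>\frac{n+1}{n-1}\delta$.
\item[(ii)] Let $X$ be a closed Lagrangian in the interior of $W$ with $\omega|_{\pi_2(W,X)}=0$ and $X\cap B(R)=\RR^n\cap B(R)$. Then its real blow-up $\widetilde X\subset W_\delta$ is superheavy, so $q\ne0$, for every $\delta<R$.
\item[(iii)] For the blow-up of a round ball $B(R_0)$ at its center, $q\ne0$ if and only if $R_0>\frac n{n-1}\delta$.
\end{itemize}
\end{thm}

A relative embedding of a closed ball always extends to a slightly larger ball. Thus (ii), with $W=D^*X$, extends Lanzat's theorems to \emph{every} closed connected $X$ of dimension at least two. Part (iii) answers his question: on the blown-up four-ball, $q\neq0$ exactly when $R_0>2\delta$. Asphericity is necessary for descent, in the following sense.

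\begin{prop}\label{nodescent}
If $W$ is not aspherical, then for all small $\delta$ no admissible quasi-morphism for which $\TT_a$ is superheavy descends to $\Ham_c(W_\delta)$.
\end{prop}

We do not know whether the explicit range in Theorem~\ref{B} holds for every $W$, or whether descent holds for aspherical $W$ without convexity. The sharpness in (iii) refers to Lanzat's $q$ only.

Let us describe the method and its sources.

First, we find a field summand in which the exceptional class has valuation at most $a$. This refines Usher's theorem on blow-ups \cite{U}, and the bound comes from concavity in the size of the blow-up.

Second, we estimate one spectral number of the exceptional class, by reading the same Floer equation with respect to two symplectic forms. This gives non-triviality without Lagrangian Floer theory. With McDuff's probes \cite{M2} it also locates the torus. In blow-ups of $\CC\PP^n$ this torus was shown to be superheavy by Borman \cite{Bo}. In the blow-up of $\CC^2$ it is Smith's essential torus \cite{S}, and Venkatesh \cite{V} found a corresponding critical radius for symplectic cohomology of negative line bundles. We pass from a closed manifold to a domain by restriction, as Biran, Entov and Polterovich \cite{BEP} did for the ball.

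Third, for arbitrary $W$ we have no control of holomorphic curves near $\partial W$. We therefore embed $W$, with trivial normal bundle, in a closed manifold of large dimension, and blow up that manifold. It turns out that $W_\delta$ is the reduction of a superheavy coisotropic submanifold with boundary. We adapt Borman's reduction theorem \cite{Bo} to this situation.

Finally, (ii) uses the half-cylinders of Albers \cite{Al} outside the range of degrees in his theorem. The loops in Proposition~\ref{nodescent} are those used by McDuff \cite{M1} in the closed case.

\subsection{Organization of the paper}
Section 2 fixes a model of the blow-up and states the Floer-theoretic results that we quote. Section 3 contains the constructions and all proofs of the results above. Section 4 records applications.

\section{Symplectic preliminaries}

\subsection{Blow-ups}
Let $V$ be a symplectic $2n$-manifold containing $B(R)$ in its interior. The blow-up $V_\delta$ is obtained by removing the interior of $B(\delta)$ and collapsing the Hopf circles on its boundary. The functions $I_j=\pi|z_j|^2$ and $r=\sum I_j$ descend to the blown-up ball, and the exceptional divisor is $E=\{r=\delta\}$. \emph{We extend $r$ to $V_\delta$ by the constant $R$.}

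It is useful to put all sizes on one manifold. Choose a compatible almost complex structure $J$ on $V$, standard on the ball, and let $(P,J)\to(V,J)$ be the complex blow-up at the center. On the punctured ball write $\omega=d(\varrho\alpha)$, where $\varrho=\pi|z|^2$ and $\alpha$ is invariant under $U(n)$ and dilations. For $0<s<R$ choose $h_s$ with $h_s'>0$, equal to $\varrho+s$ near $0$ and to $\varrho$ near $R$. The form $d(h_s(\varrho)\alpha)$ extends to a symplectic form $\omega_s$ on $P$. All these forms are compatible with $J$, and hence deformation equivalent. A radial map identifies $(P,\omega_s)$ with $V_s$. In this model $I_j=h_s(\varrho)|z_j|^2/|z|^2$, and its Hamiltonian vector field does not depend on $s$.

For $1\le j\le n-1$, let $E_j$ be the class of a linear subspace $\CC\PP^{n-j}\subset E$. Put $x=E_1$ and $\ell=E_{n-1}$. Classes in $H_2(P)$ have the form $A+d\ell$ with $A\in H_2(V)$, and
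$$
\omega_s(A+d\ell)=\omega(A)+ds,\qquad c_1(\ell)=n-1,\qquad \ell\cdot E=-1.
$$
If $h_s=h_\delta$ on $[R',R]$, then every surface $u$ whose boundary lies outside $\{\varrho\le R'\}$ satisfies
\begin{equation}\label{twoforms}
\int u^*\omega_\delta=\int u^*\omega_s+(s-\delta)\,u\cdot E .
\end{equation}

Stable curves in the classes $d\ell$, $d>0$, lie in $E$. By the dimension formula, the only possibly non-zero three-point invariant of such a class with an insertion $x$ is $\langle x,E_{n-1},E_{n-1}\rangle_\ell$. It equals $-1$, because lines in $E$ are regular and two points determine a line. Giving $\ell$ the weight $\xi$, we find that the classes $d\ell$, $d\ge0$, contribute to quantum multiplication by $x$ the operator
\begin{equation}\label{local}
[P]\mapsto E_1,\qquad E_j\mapsto-E_{j+1}\ \ (j\le n-2),\qquad E_{n-1}\mapsto-[pt]+\xi E_1 ,
\end{equation}
which is zero on classes of positive codimension coming from $V$.

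\subsection{Quantum homology and spectral invariants}
Let $\Lambda$ be the field of Novikov series $\sum c_iT^{t_i}$, where the $t_i\to+\infty$ are spherical periods of $\omega_\delta$. Write $\val$ for the least exponent. For a homology class $y$ with coefficients in $\Lambda$, let $\nu(y)$ be minus the least valuation of its coordinates. We use Floer theory on $(P,\omega_\delta)$ in two cases.

\textbf{The closed case.} Here $V$ is closed, the ground field is $\CC$, and $QH=H_{ev}(P;\Lambda)$. We deform the product by a complex multiple of $[E]$ as in \cite{U}. This multiplies the contribution of $A+d\ell$ by $w^d$, for a \emph{twist} $w\in\CC^*$ that we are free to choose. The theory in \cite{U} needs no semi-positivity.

\textbf{The convex case.} Here $V$ is compact, convex and aspherical, so $\omega_\delta=ac_1$ on $\pi_2(P)$. We take $\Lambda=\ZZ_2((T^\delta))$, $QH=H_*(P;\Lambda)$ and $QH^+=H_*(P,\partial P;\Lambda)$, as in \cite{L}, which builds on \cite{FS}. The algebra $QH$ is a module over $QH^+$. We omit Lanzat's degree variable and use periods where he uses half-periods. This does not affect his construction.

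In both cases $\omega(X_H,\cdot)=-dH$, and a capped orbit has action $\cA_H(\gamma,v)=\int H_t(\gamma)\,dt-\int v^*\omega_\delta$. The spectral number $c(y,H)$ of $0\ne y\in QH$ is the least filtration level of its Piunikhin--Salamon--Schwarz (PSS) image. In the convex case it is defined for $H_t$ constant near $\partial P$. It is invariant under $\Symp^0_c(P)$, depends only on the class of the flow of $H$ in the universal cover and on the mean of $H$, and satisfies
\begin{gather*}
c(y,0)=\nu(y),\qquad c(y*y',H\#K)\le c(y,H)+c(y',K),\\
c(y,H)-c(y,K)\le\int_0^1\max(H_t-K_t)\,dt .
\end{gather*}
Here $H\#K$ generates the product of the flows. By the last inequality, $c$ extends to continuous Hamiltonians. Let $\Pi(y,y')$ be the constant term of the coefficient of $[pt]$ in $y*y'$, and let $\bar H$ generate the inverse flow. In the closed case we shall use the duality formula
\begin{equation}\label{duality}
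c(y,H)=-\inf\{c(y',\bar H):\Pi(y,y')\ne0\}.
\end{equation}

For an idempotent $e\ne0$ of $QH$, put $\mu(H)=\lim_k c(e,H^{\#k})/k$, and put $\zeta(F)=\mu(F)$ for autonomous $F$.

\begin{thm}\label{quoted}
Suppose that $e*QH$ is a field.

\textup{(a) (Usher \cite{U}.)} In the closed case, $\mu$ is a homogeneous quasi-morphism on the group of Hamiltonians under $\#$. It has the stability, vanishing and invariance properties, and $\zeta$ is a symplectic quasi-state.

\textup{(b) (Lanzat \cite[\S3.1]{L}.)} In the convex case, suppose that there is also an idempotent $e^+$ such that $e^+*QH^+$ is a field and, for all $y\in QH$ and $y^+\in QH^+$,
$$
\Pi(e^+,y)\ne0\Rightarrow e*y\ne0,\qquad \Pi(e,y^+)\ne0\Rightarrow e^+*y^+\ne0 .
$$
Then $q(\tphi_H)=\mu(H)$ is an admissible quasi-morphism, possibly zero.
\end{thm}

\section{Quasi-morphisms and quasi-states}

\subsection{Quasi-morphisms}
A field summand $e*QH$ is a finite extension of the complete field $\Lambda$, so $\val$ extends to it uniquely.

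\begin{prop}\label{closedfield}
In the closed case, for every $\delta<R$ there are a twist $w$ and a field summand $e*QH$ with $\val(e*x)\le a$. For small $\delta$ the defect of $\mu$ is at most $C\delta$, where $C$ depends only on $V$.
\end{prop}

\begin{proof}
Let $\KK$ be the field of complex Novikov series with arbitrary real exponents. It is complete and algebraically closed. Put $D=\dim H_{ev}(P)$. Form the matrix of multiplication by $x$ with the weight $T^{\omega(A)}\xi^d$ for the class $A+d\ell$, and let $\chi(\lambda)$ be its characteristic polynomial. The substitution $\xi=wT^s$ gives the polynomial for the size $s$ and the twist $w$.

\textbf{Step 1: small sizes.} Let $\hbar>0$ be a lower bound for the area of non-constant $J$-spheres in $V$. If $A+d\ell$ contributes and $A\ne0$, then projection to $V$ gives $\omega(A)\ge\hbar$. Also $\omega(A)+ds\ge0$ for all $s<R$. Hence $\omega(A)+ds\ge\hbar/2$ for $s\le R/2$. For such $s$ and $\xi=wT^s$, formula \eqref{local} shows that $\chi$ equals $\lambda^{D-n+1}(\lambda^{n-1}\pm\xi)$ modulo coefficients of valuation at least $\hbar/2$.

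Fix $0<s_1\le R/2$ with $Ds_1/(n-1)<\hbar/2$. For $s\le s_1$, the monic polynomial
$$
\chi_*(u)=T^{-Ds/(n-1)}\chi(T^{s/(n-1)}u)
$$
has coefficients of non-negative valuation, and its reduction is $u^{D-n+1}(u^{n-1}\pm w)$. So $\chi$ has $n-1$ simple roots of valuation $s/(n-1)$, and its other roots have larger valuation.

\textbf{Step 2: all sizes.} We claim that, for some $w$, the polynomial $\chi$ at $\xi=wT^\delta$ has a simple root of valuation at most $a$. By Step 1 we may assume $\delta>s_1$.

Let $\mathcal O$ be the ring of Laurent series in $\xi$ over $\KK$ which converge on the annulus $s_1/2\le\val\xi\le\delta$. It is a principal ideal domain \cite[\S2.2]{FP}. Gromov compactness for $\omega_{s_1/2}$ and $\omega_\delta$ shows that $\chi\in\mathcal O[\lambda]$. Let
$$
\chi_1=\lambda^k+b_1\lambda^{k-1}+\dots+b_k\in\mathcal O[\lambda]
$$
be the product of the monic irreducible factors which divide $\chi$ exactly once. After any substitution for $\xi$, every simple root of $\chi$ is a root of $\chi_1$.

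For $0\ne b=\sum c_d\xi^d\in\mathcal O$, put $v_s(b)=\min_d(\val c_d+ds)$. This is concave in $s$. For fixed $s$ it equals $\val b(wT^s)$ for all but finitely many $w$. By the Newton polygon, for all but finitely many $w$ the least valuation of a root of $\chi_1$ at $\xi=wT^s$ is
$$
g(s)=\min_{b_j\ne0}v_s(b_j)/j .
$$
The function $g$ is concave. By Step 1 it equals $s/(n-1)$ on $[s_1/2,s_1]$. Therefore $g(\delta)\le a$.

The resultant of $\chi_1$ and $\partial_\lambda\chi$ is a non-zero element of $\mathcal O$. So for all but finitely many $w$, the roots of $\chi_1$ at $\xi=wT^\delta$ are simple roots of $\chi$. This proves the claim.

\textbf{Step 3: the field.} Fix this $w$ and this root. Its minimal polynomial $p$ over $\Lambda$ divides $\chi$ exactly once. Hence the kernel of multiplication by $p(x)$ is a direct summand of the algebra $QH$, isomorphic to the field $\Lambda[\lambda]/(p)$. Its unit is the required $e$.

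\textbf{Step 4: the defect.} Let $\delta\le s_1$. The roots $T^au_i$ of $p$ all have valuation $a$, so they are among the simple roots of Step 1. The corresponding idempotents of $QH\otimes\KK$ are $e_i=p_i(T^{-a}x)/p_i(u_i)$, where $p_i(u)=\chi_*(u)/(u-u_i)$. Since $\val p_i(u_i)=0$ and $\nu(x^j)\le0$, we have $\nu(e_i)\le Da$.

A non-zero $y\in e*QH$ is a sum $\sum y_ie_i$ in which all $y_i$ have the same valuation. Thus $\nu(y)+\nu(y^{-1})\le2Da$. Now we argue as in \cite{EP1}. If $\Pi(e,y')\ne0$, then $y=e*y'$ has $\nu(y)\ge0$, and $e=y'*y^{-1}$. So $c(e,\bar H)\le c(y',\bar H)+2Da$. By \eqref{duality}, $c(e,H)+c(e,\bar H)\le2Da$. The triangle inequality then bounds the defect of $c(e,\cdot)$ by $2Da$, and that of $\mu$ by $8Da$.
\end{proof}

\begin{prop}\label{convexfield}
In the convex case, $e=T^{-2\delta}x^{2n-2}$ and its image $e^+$ in $QH^+$ satisfy the hypotheses of Theorem~\textup{\ref{quoted}(b)}. Moreover $e*\ell=T^\delta e$ and $\val(e*x)=a$.
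\end{prop}

\begin{proof}
All non-constant $J$-spheres lie in $E$, so \eqref{local} with $\xi=T^\delta$ is the whole of multiplication by $x$. Thus $x^j=E_j$ for $1\le j<n$, and $x^{n+1}=T^\delta x^2\ne0$, in both algebras. It follows that $e$ and $e^+$ are non-zero idempotents and that $e*x^{n-1}=T^\delta e$.

Each of the two summands is spanned by the products of its unit with powers of $x$. It is therefore isomorphic to $\Lambda[\lambda]/(\lambda^{n-1}-T^\delta)$, which is a field by Eisenstein's criterion. The natural map $QH\to QH^+$ restricts to an isomorphism of these fields. Finally, $e^+*y=e*y$ for $y\in QH$, and $e^+*y^+$ is the image of $e*y^+\in e*QH$. This gives the two implications.
\end{proof}

From now on, $e$, $\mu$ and $\zeta$ on $P$ are those given by these propositions.

\subsection{Symplectic quasi-states}

\begin{lem}\label{formal}
If $q$ is admissible, then $\zeta(F)=\mathfrak n_F+q(\tphi_{F-\mathfrak n_F})$ extends to a symplectic quasi-state. If $q\ne0$, then $\zeta$ is non-linear and $q$ is not a homomorphism. If $Y$ is superheavy, then
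\begin{equation}\label{sandwich}
\min_{[0,1]\times Y}H\le q(\tphi_H)\le\max_{[0,1]\times Y}H .
\end{equation}
The same inequality holds for $\mu$ in the closed case.
\end{lem}

\begin{proof}
Stability gives $\zeta(F)-\zeta(G)\le\max(F-G)$, so $\zeta$ is monotone and extends to $C_{cc}(M)$. A homogeneous quasi-morphism is additive on commuting elements. With continuity, this gives linearity on commuting functions. The other axioms are immediate.

If $\zeta$ is linear, a partition of unity and the vanishing property show that $\zeta=0$ on compactly supported functions. Every $H$ lies between two such functions, so $q=0$. If $q$ is a homomorphism, then stability and the uniform estimate $(tF)\#(tG)=t(F+G)+O(t^2)$ show that $\zeta$ is linear.

For \eqref{sandwich}, note that stability places $q(\tphi_H)$ between $\zeta(\min_tH_t)$ and $\zeta(\max_tH_t)$.
\end{proof}

\subsection{Non-triviality of the quasi-morphism}
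The next two statements hold in both the closed and the convex case.

\begin{lem}\label{estimate}
$c(x,r)\le\delta$.
\end{lem}

\begin{proof}
Fix $s\in(\delta,R)$ and a small $\ve>0$. Choose $R'\in(s,R)$ with $h_s=h_\delta=\varrho$ on $[R',R]$, and put $U=\{\varrho\le R'\}$. Choose distinct numbers $\kappa_j\in(1-\ve,1)$. The only one-periodic orbits of $\sum\kappa_jI_j$ in $U$ are the coordinate points $p_1,\dots,p_n$ of $E$, and they are non-degenerate. Extend this function from $U$ to a non-degenerate Hamiltonian $H$ on $(P,\omega_\delta)$ whose values outside $U$ lie in $[(1-\ve)s,R]$. In the convex case, give it the small slope near $\partial P$ required in \cite{L}.

The field $X_H$ is also Hamiltonian for $\omega_s$. Its Hamiltonian $H'$ for that form satisfies
$$
H'\le R,\qquad H'=H\ \text{outside }U,\qquad H'(p_j)=H(p_j)+(s-\delta)\kappa_j .
$$

The PSS map is built from planes $u:\CC\to P$ asymptotic to an orbit $\gamma$. In the coordinates $e^{2\pi(\tau+it)}$ they solve
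$$
\partial_\tau u+J\big(\partial_tu-\theta(\tau)X_H\big)=0,
$$
where $\theta$ increases from $0$ to $1$. Represent $x$ by a Morse cycle whose descending manifolds lie in $E$. A capped orbit can occur in the PSS image of $x$ only if it is the output of such a plane, followed by Floer trajectories and carrying sphere bubbles, where either $u(0)\in E$ or a chain of bubbles joins $u(0)$ to $E$. We may use our non-generic $J$ here. In the closed case, an empty compactified moduli space has virtual count zero. In the convex case, apply Gromov--Floer compactness to nearby generic structures and to the finitely many generators of the relevant degree.

Trajectories and bubbles lower the action. So the output has action at most $\cA_H(\gamma,u)$ minus the total $\omega_\delta$-area of the bubbles. We show that this is at most
$$
b:=R-(1-\ve)(s-\delta).
$$
The energy identity gives $\cA_H(\gamma,u)\le\iint\theta'\,H\circ u$. If $u$ lies in $E$, this is at most $\delta\le b$, as required.

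Suppose that $u$ does not lie in $E$. The energy identity for $(\omega_s,H')$ bounds the corresponding action $\cA'(\gamma,u)$ by $R$. Near each point of $E$, some $z_j$ is a defining function of $E$. On $u^{-1}(U)$ the function
$$
(z_j\circ u)\exp\Big(2\pi\kappa_j\int_{-\infty}^\tau\theta\Big)
$$
is holomorphic. Hence $u$ meets $E$ positively, at isolated points. There are three possibilities.

If $\gamma=p_j$, then $u$ closes up to a sphere. The displayed function grows sublinearly on $\CC$, since $\kappa_j<1$, so it is holomorphic at infinity too. Thus $u\cdot E\ge0$, and \eqref{twoforms} gives
$$
\cA_H(\gamma,u)=\cA'(\gamma,u)-(s-\delta)(\kappa_j+u\cdot E)\le b .
$$

If $\gamma$ lies outside $U$ and $u(0)\in E$, then $u\cdot E\ge1$, and
$$
\cA_H(\gamma,u)=\cA'(\gamma,u)-(s-\delta)\,u\cdot E\le b.
$$

If $\gamma$ lies outside $U$ and $u(0)\notin E$, the last identity gives $\cA_H(\gamma,u)\le R$. In addition, some bubble meets $E$ without lying in it. By \eqref{twoforms} its area is at least $s-\delta$.

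Therefore $c(x,H)\le b$. As $\ve\to0$ and $s\to R$, we have $b\to\delta$ and $H\to r$ uniformly.
\end{proof}

\begin{prop}\label{torus}
We have $\zeta(r)\le na$. If $R>(n+1)a$, then $\TT_a$ is superheavy.
\end{prop}

\begin{proof}
Let $y$ be the inverse of $e*x$ in the field $e*QH$. All norms on a finite-dimensional space over $\Lambda$ are equivalent, so $\nu(y^k)=k\val(e*x)+O(1)\le ka+O(1)$. From $e=x^k*y^k$ we obtain
$$
c(e,kr)\le k\,c(x,r)+\nu(y^k)\le k(\delta+a)+O(1).
$$
Since $\delta+a=na$, this is the first assertion.

Let $Q$ be the polytope $\{I_j\ge0,\ \delta\le\sum I_j\le R\}$ with the facet $\sum I_j=R$ collapsed to a point. The $I_j$ define a continuous map $\Phi:P\to Q$. On functions pulled back by $\Phi$, the functional $\zeta$ is linear, so it is given by a probability measure $\sigma$ on $Q$. By the vanishing property, a point with displaceable fiber is not in the support of $\sigma$.

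Assume $R>(n+1)a$. We claim that every fiber in $\{r\le na\}$ other than $\TT_a$ is displaceable. If $I_i\ne I_j$ on the fiber, use the unitary map exchanging $z_i$ and $z_j$, with its Hamiltonian cut off in $r$. Otherwise all $I_j$ equal some $b<a$. On the set $\{I_2=\dots=I_n=b,\ r<R\}$ we have $I_1\ge\delta-(n-1)b>0$, so the torus rotating $z_2,\dots,z_n$ acts freely. The reduced space is a disk of area $R-\delta>2a$. Our fiber lies over a circle, or a point, enclosing the area $nb-\delta<a$. Displace it by a compactly supported Hamiltonian of the disk, and lift this Hamiltonian to $P$. The claim follows.

Thus $r>na$ on the support of $\sigma$, except at $(a,\dots,a)$. Since $\int r\,d\sigma\le na$, the measure $\sigma$ is concentrated at that point. Any $F$ is bounded above by a function of $\Phi$ whose value there is arbitrarily close to $\max_{\TT_a}F$. Hence $\zeta(F)\le\max_{\TT_a}F$.
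\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{B} and~\ref{C}(i)}]
Every closed co-oriented contact manifold has a symplectic cap, so every compact convex symplectic manifold embeds in a closed one of the same dimension (Conway and Etnyre \cite{CE}, Lazarev \cite{Laz}). Given such an embedding $W\subset V$, extend Hamiltonians from $W_\delta$ to $V_\delta$ by zero and set $q(\tphi_H)=\mu(H)$. This is well defined, because the Calabi invariant $\iint H\omega^n\,dt$ depends only on $\tphi_H$. It is admissible by Theorem~\ref{quoted}(a).

The function $r-R$ is supported in the blown-up ball, and $\zeta(r-R)\le na-R$. So $q\ne0$ if $R>na$. The statement about $\TT_a$ is part of Proposition~\ref{torus}. For Theorem~\ref{C}(i), apply the same proposition in the convex case, with $V=W$.
\end{proof}

\subsection{Manifolds with arbitrary boundary}

\begin{lem}\label{embedding}
For every $W$ there are $k$, $\ve>0$, a closed symplectic manifold $V$ of dimension $2(n+k)$, and a symplectic embedding $W\times B^{2k}(\ve)\to V$ such that $H^1(V;\RR)\to H^1(W;\RR)$ is onto.
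\end{lem}

\begin{proof}
Let $G$ be a closed symplectic manifold and $\mathcal E$ a complex vector bundle over it. Then $G$ is a symplectic submanifold of a closed $G'$ with $TG'|_G$ stably isomorphic to $\mathcal E$. Indeed, choose a Hermitian bundle $\mathcal N$ with connection such that $TG\oplus\mathcal N$ is stably isomorphic to $\mathcal E$, and let $G'=\PP(\mathcal N\oplus\CC)$. Add a small multiple of the Chern form of $\mathcal O(1)$ to the pull-back of the form on $G$. The result is symplectic. The section $\PP(\CC)$ is a copy of $G$, with its original form and with normal bundle $\mathcal N$.

Let $g_0:W\to G_0$ be a map to a complex Grassmannian that classifies $TW$, and form $G_0'$ from the tautological bundle. Write $[\omega]-g_0^*[\omega_{G_0}]=\sum_{i=1}^lt_iu_i$ with $t_i>0$ and $u_i$ integral. Classify $u_i$ by a map $g_i:W\to G_i=\CC\PP^n$, give the lines in $G_i$ the area $t_i$, and form $G_i'$ from the zero bundle. Finally, for large $b$, map $W$ to a Lagrangian subtorus $T^b\subset T^{2b}$ by a map that is onto on $H^1$. Together these give
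$$
f:W\to V=G_0'\times\dots\times G_l'\times T^{2b}
$$
with $f^*[\omega_V]=[\omega]$ and $f^*TV\cong TW\oplus\CC^k$, where $k$ is as large as we wish.

We use Gromov's embedding theorem \cite[Theorem 12.1.1]{EM}. In codimension at least four, an embedding $f$ with $f^*[\omega_V]=[\omega]$ is isotopic to a symplectic embedding, provided $df$ is homotopic to a symplectic bundle map through injective bundle maps. For large $k$ we can make $f$ an embedding, and any two injective bundle maps over $f$ are homotopic. So the theorem applies, and we apply it to a slight enlargement of $W$. The symplectic normal bundle is stably trivial and has large rank, so it is trivial. The symplectic neighborhood theorem completes the proof.
\end{proof}

The next lemma and its proof adapt \cite[Theorem 1.1]{Bo} to a base with boundary.

\begin{lem}\label{reduction}
Let $\mu$ be as in Theorem~\textup{\ref{quoted}(a)}, on a closed manifold $P$. Let $M$ be a compact connected symplectic manifold with non-empty boundary. Let $Z\subset P$ be a compact coisotropic submanifold with boundary, and $\pi:Z\to M$ a torus bundle with $\pi^*\omega_M=\omega_P|_Z$. Suppose that $Z$ contains a superheavy set $Y$, and that the classes in $\pi^*H^1(M;\RR)$ extend to $P$. Then $\tHam_c(M)$ has an admissible quasi-morphism for which $\pi(Y)$ is superheavy.
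\end{lem}

\begin{proof}
Suppose that a closed one-form on $P$ restricts on $Z$ to $\pi^*\beta$, where $\beta$ vanishes near $\partial M$. Its symplectic vector field is orthogonal to $\ker d\pi=TZ^\omega$. So this field is tangent to $Z$, and it projects to the field of $\beta$. Its flow preserves $Z$ and covers the flow of $\beta$. The same holds for time-dependent forms.

Call a Hamiltonian $\widehat H$ on $P$ a \emph{lift} of a compactly supported $H$ on $M$ if $\widehat H_t|_Z=H_t\circ\pi$ for all $t$. By the preceding paragraph, the lifts form a group $\mathcal G$ under $\#$, and $\widehat H\mapsto\tphi_H$ is a homomorphism onto $\tHam_c(M)$.

We show that $\mu$ vanishes on its kernel. Let $\tphi_H$ be trivial. Choose a family $H^s$, $0\le s\le1$, generating loops, with $H^0=0$ and $H^1=H$. Lift it to a family from $0$ to $\widehat H$. The path $s\mapsto\phi^1_{\widehat H^s}$ is generated by the functions $K_s$ given by
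$$
K_s\circ\phi^1_{\widehat H^s}=\int_0^1\partial_s\widehat H^s_t\circ\phi^t_{\widehat H^s}\,dt .
$$
On $M$, the same formula gives a compactly supported Hamiltonian for the constant path, which is therefore zero. Hence $K_s|_Z=0$, and $\mu(K)=0$ by \eqref{sandwich}. The Hamiltonians $K$ and $\widehat H$ define the same element of $\tHam(P)$, and by the formula they have the same mean. So $\mu(\widehat H)=0$.

A homogeneous quasi-morphism vanishing on a normal subgroup descends to the quotient: if $h$ lies in the subgroup, then so does $g^{-k}(gh)^k$ for all $k$. Thus $q(\tphi_H)=\mu(\widehat H)$ is a homogeneous quasi-morphism.

Using a tubular neighborhood and a cut-off, we can lift $H-K$ without changing its maximum at any time. This gives stability. If a compact set $C$ in the interior of $M$ is displaceable, a lifted flow displaces a neighborhood of $\pi^{-1}(C)$. Hamiltonians supported in $C$ have lifts supported in that neighborhood, which gives vanishing. By the hypothesis on $H^1$, the closed forms generating any $\psi\in\Symp^0_c(M)$ extend from $Z$ to closed forms on $P$. These generate a map $\widehat\psi$ such that $\widehat H\circ\widehat\psi$ lifts $H\circ\psi$, which gives invariance. Finally, $q(\tphi_F)\le\max_Y\widehat F=\max_{\pi(Y)}F$.
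\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{A}}]
Take $W\times B^{2k}(\ve)\subset V$ from Lemma~\ref{embedding}. Put $m=n+k$ and $\rho=\min(R,\ve)$, so that $V$ contains the ball $B^{2m}(\rho)\subset B(R)\times B^{2k}(\ve)$. Let
$$
\delta<\delta_0:=\frac{n-1}{m+1}\,\rho ,
$$
and let $P$ be the blow-up of $V$ of size $(m-1)a$. Since $\rho>(m+1)a$, Propositions~\ref{closedfield} and~\ref{torus} in dimension $2m$ give a $\mu$ for which $Y=\{I_1=\dots=I_m=a\}$ is superheavy.

The torus $T^k$ rotating the last $k$ coordinates acts on the blow-up of $W\times B^{2k}(\ve)$. Consider the level set
$$
Z=\{I_{n+1}=\dots=I_m=a\}\supset Y
$$
of its moment map. At this level, the inequality $\sum_{j\le m}I_j\ge(m-1)a$ defining the blow-up becomes
$$
\sum_{j\le n}I_j\ge(n-1)a=\delta .
$$
In particular $(z_1,\dots,z_n)\ne0$ where $Z$ meets the exceptional divisor, so $T^k$ acts freely on $Z$. The $T^k$-action commutes with the Hopf action, and the latter induces the Hopf action of $\CC^n$ on the quotient. By reduction in stages, $Z/T^k$ is the symplectic manifold $W_\delta$, and $Y/T^k=\TT_a$.

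Every class in $H^1(W_\delta;\RR)=H^1(W;\RR)$ is represented by a closed form vanishing on $B(R)$. Its pull-back to $W\times B^{2k}(\ve)$ extends to a closed form on $V$. This form vanishes on $B^{2m}(\rho)$, so it defines a closed form on $P$. All hypotheses of Lemma~\ref{reduction} hold. The resulting $q$ is non-zero, because $\TT_a$ lies in the interior of $W_\delta$, and Lemma~\ref{formal} finishes the proof.
\end{proof}

\subsection{The blown-up Lagrangian}

\begin{proof}[\textbf{Proof of Theorem~\ref{C}(ii)}]
We are in the convex case with $V=W$. Put $L=\widetilde X$. The holomorphic projection $P\to W$ maps $L$ to $X$, which bounds no disk of positive area. So every non-constant $J$-disk on $L$ lies in $E$. Its boundary lies in the hypersurface $L\cap E=\RR\PP^{n-1}$ of $L$, and its Maslov index is a positive multiple of $n-1$.

For $n\ge3$ let $S=\RR\PP^2\subset L\cap E$, so that $[S]=\ell$ modulo two. For $n=2$ let $S=L$. Then $L$ meets $E$ cleanly along a circle with M\"obius excess bundle, so $[S]\cdot E=1$ and $[S]-\ell$ comes from $W$. In either case $e*[S]=T^\delta e$ by Proposition~\ref{convexfield}. Hence $c(e,H)\le\nu(T^{-\delta}e)+c([S],H)$. After homogenization, it suffices to prove
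\begin{equation}\label{albers}
c([S],H)\le\int_0^1\max_LH_t\,dt
\end{equation}
for generic $H$.

We use the construction of Albers \cite{Al}. For a capped orbit $(\gamma,v)$, consider Floer half-cylinders $u:[0,\infty)\times S^1\to P$ asymptotic to $\gamma$, with boundary on $L$ and $u(0,0)\in S$, such that the disk $u\#\bar v$ has zero area and zero Maslov index. The counts of rigid solutions define a Floer chain $\mathfrak a$. By the energy identity, its generators have action at most the right side of \eqref{albers}. We show that $\mathfrak a$ is a cycle representing the PSS image of $[S]$.

The one-dimensional spaces of half-cylinders give $\partial\mathfrak a=0$, provided that bubbling contributes nothing. To identify the class, glue on the planes defining the inverse PSS map and turn off the Hamiltonian term, as in \cite{Al}. With the same proviso, the inverse image of $\mathfrak a$ is homologous to a count of holomorphic disks. A disk of area $j\delta$ contributes to a Morse critical point of index $2+2j(n-1)$. Since $\partial P\ne\varnothing$, we may compute $H_*(P)$ with a Morse function without local maxima, so $j\le0$. Only constant disks remain, and they give $[S]$.

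It remains to examine bubbling in these moduli spaces, which have dimension at most one. Choose domain-dependent almost complex structures, generic in the interior of the domain and equal to $J$ along its boundary. Solutions stay in a compact set by the maximum principle, as for the PSS maps in \cite{FS}. Sphere bubbles at interior points are excluded by monotonicity in the usual way. Bubbles at boundary points lie in $E$ and have total Maslov index at least $n-1$.

Let $n\ge3$. If no bubble forms at the marked boundary point, the principal component lies in a regular moduli space of dimension at most $1-(n-1)<0$. If one does, the constraint $S$, of codimension $n-2$ in $L$, is replaced by the constraint $L\cap E$, of codimension one. The dimension is then at most $1+(n-2)-1-(n-1)<0$. So no bubbling occurs.

Let $n=2$. There is no constraint at the marked point. The only possible bubbling is a single disk of Maslov index one, attached to a rigid principal component at a transverse crossing of its boundary with the circle $L\cap E$. There are exactly two such disks, the hemispheres of $E$. They have equal area, and they are regular, since their partial indices are $2$ and $-1$. By gluing \cite[\S4]{BC}, each crossing gives two ends of the same moduli space, one for each hemisphere. These ends cancel modulo two. This proves \eqref{albers}.
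\end{proof}

\subsection{Descent to $\Ham_c$ and the blown-up ball}
We remain in the convex case. Let $\Delta$ be the mean index of a capped orbit, with the sign for which attaching a sphere $A$ subtracts $2c_1(A)$. The augmented action $\widehat\cA_H=\cA_H-\frac a2\Delta$ (see \cite{EP4,GG}) does not depend on the capping.

The class $e$ is homogeneous of degree $2n$ if we set $\deg T^\delta=2-2n$. For non-degenerate $H$, the number $c(e,H)$ is therefore the action of a capped orbit with $|\Delta|\le2n$. This passes to $C^2$-limits, because by monotonicity only finitely many cappings have bounded index. So every $H$ has a contractible one-periodic orbit $\gamma$ with
\begin{equation}\label{carrier}
|c(e,H)-\widehat\cA_H(\gamma)|\le na .
\end{equation}

\begin{proof}[\textbf{End of the proof of Theorem~\ref{C}}]
Suppose that a compactly supported $H$ generates a loop. Its orbits form one connected family, along which the action and the mean index are constant. The family contains the constant orbits near $\partial P$, so $\widehat\cA_H=0$ on all orbits. By \eqref{carrier}, $|c(e,H^{\#k})|\le na$ for all $k$. Hence $q$ vanishes on $\pi_1\Ham_c(W_\delta)$ and descends.

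In (iii), the ``if'' part follows from (i). Suppose $R_0\le na$, and here let $r=\sum I_j$ on the whole blown-up ball. Take $F=f(r)$, where $f$ is convex, non-increasing and zero near $R_0$. An orbit at the level $r$, capped in a fiber of $\mathcal O(-1)$, has action $f(r)-f'(r)(r-\delta)$ and mean index $-2f'(r)$. This includes the constant orbits on $E$. By convexity,
$$
\widehat\cA_F=f(r)+f'(r)(na-r)\le f(r)+f'(r)(R_0-r)\le0 .
$$
Applying \eqref{carrier} to $kF$ gives $q(\tphi_F)\le0$. Every compactly supported Hamiltonian is bounded above by such an $F$. So $q\le0$, and $q=0$ by homogeneity.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{nodescent}}]
Let $p$ be the center of the ball, and let $A\in\pi_2(W,p)$ satisfy $(\omega(A),c_1(A))\ne(0,0)$. Regard $A$ as a path of loops based at $p$, and lift it through the evaluation fibration $\Ham_c(W)\to\operatorname{int}W$. This gives a homotopy from the constant loop to a loop $\psi_t$ that fixes $p$. The action and the Maslov index of the continuously capped orbit of $p$ stay zero during the homotopy. So the compactly supported Hamiltonian $H$ of $\psi_t$ has $\int H_t(p)\,dt=\omega(A)$, and $d\psi_t(p)$ has Maslov index $\pm c_1(A)$.

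Symplectic germs at $p$ retract to $U(n)$, and $\pi_1U(n)$ is generated by the rotation of $z_1$. After a homotopy through loops fixing $p$, we may thus assume that $H_t=\omega(A)\pm c_1(A)I_1$ near $p$. For small $\delta$, this loop induces a loop in $\Ham_c(W_\delta)$ whose Hamiltonian equals $\omega(A)\pm ac_1(A)$ on $\TT_a$. By \eqref{sandwich}, that number is the value of the quasi-morphism on the loop. It is non-zero for all small $a$.
\end{proof}

\subsection{Open Liouville manifolds}

\begin{proof}[\textbf{Proof of Corollary~\ref{complete}}]
Let $\psi^t$ be the Liouville flow. Choose the domain $W$ so large that its interior contains the given ball $\iota:B(R)\to W$, where $R>\delta$. The map $\iota_t(z)=\psi^t\iota(e^{-t/2}z)$ embeds $B(e^tR)$ symplectically in $W^t=\psi^t(W)$. By isotopy extension, $\iota_t|_{B(R)}=\phi_t\circ\iota$ for some $\phi_t\in\Ham_c(W^t)$. In particular $\phi_t^{-1}\iota_t$ extends $\iota$, so after enlarging $W$ we may assume $R>(n+1)a$.

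The same maps identify the blow-up of $W^t$ along $\iota(B(\delta))$ with $W_{e^{-t}\delta}$, the form of the latter being multiplied by $e^t$. They also identify the two distinguished tori. Fix one closed $V\supset W$. After rescaling, Theorem~\ref{B} and Proposition~\ref{closedfield} give, for large $t$, admissible quasi-morphisms $q_t$ on the blow-up of $W^t$. Their defects are at most $C\delta$, and $\TT_a$ is superheavy for each of them.

By stability, $q_t(\tphi_H)$ is bounded in $t$ for every fixed $H$. Take the limit along an ultrafilter as $t\to\infty$. The bound on the defect, homogeneity, admissibility and \eqref{sandwich} all pass to the limit.
\end{proof}

\section{Applications}
The standard consequences of such quasi-morphisms (see \cite{EP1,EP4,L}) now hold for the manifolds above. We list three.

\subsection{Hofer geometry}
Suppose that $q\ne0$ in Theorem~\ref{C}. Stability gives $|q(\phi)|\le\|\phi\|$ for the Hofer norm on $\Ham_c(W_\delta)$. Take a compactly supported $F$ with $\zeta(F)\ne0$. Adding a function with small support disjoint from that of $F$, we can make its mean zero without changing $\zeta(F)$. We obtain a flow with zero Calabi invariant and $\|\phi^t_F\|\ge|t\,\zeta(F)|$.

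\subsection{Fragmentation length}
If $\tphi$ is a product of $k$ elements generated in displaceable sets, then $|q(\tphi)|$ is at most $k$ times the defect of $q$. Hence the fragmentation length is unbounded on $\tHam_c(W_\delta)$, for every $W$ and all $\delta<\delta_0$.

\subsection{Symplectic rigidity}
Two superheavy sets must meet, since otherwise a function equal to $0$ on one and to $1$ on the other contradicts \eqref{sandwich}. By invariance, $\TT_a$ cannot be displaced by $\Symp_c^0(W_\delta)$, for every $W$ and all $\delta<\delta_0$. The same holds for the blown-up zero section in any relative blow-up of $D^*X$ with $\dim X\ge2$.

\begin{thebibliography}{99}
\bibitem{Al} P. Albers, \emph{On the extrinsic topology of Lagrangian submanifolds}, Int. Math. Res. Not. (2005); erratum, ibid. (2010).
\bibitem{ABW} P. Albers, B. Bramham, C. Wendl, \emph{On non-separating contact hypersurfaces in symplectic 4-manifolds}, Algebr. Geom. Topol. 10 (2010).
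\bibitem{BC} P. Biran, O. Cornea, \emph{Quantum structures for Lagrangian submanifolds}, arXiv:0708.4221.
\bibitem{BEP} P. Biran, M. Entov, L. Polterovich, \emph{Calabi quasimorphisms for the symplectic ball}, Commun. Contemp. Math. 6 (2004).
\bibitem{Bo} M. S. Borman, \emph{Quasi-states, quasi-morphisms, and the moment map}, Int. Math. Res. Not. (2013); arXiv:1105.1805.
\bibitem{CE} J. Conway, J. Etnyre, \emph{Contact surgery and symplectic caps}, Bull. Lond. Math. Soc. 52 (2020).
\bibitem{D} A. Dickstein, \emph{Quantitative thick-fiber property}, arXiv:2611.31071.
\bibitem{EM} Y. Eliashberg, N. Mishachev, \emph{Introduction to the $h$-principle}, Amer. Math. Soc., 2002.
\bibitem{EP1} M. Entov, L. Polterovich, \emph{Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. (2003).
\bibitem{EP2} M. Entov, L. Polterovich, \emph{Quasi-states and symplectic intersections}, Comment. Math. Helv. 81 (2006).
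\bibitem{EP3} M. Entov, L. Polterovich, \emph{Symplectic quasi-states and semi-simplicity of quantum homology}, Contemp. Math. 460 (2008).
\bibitem{EP4} M. Entov, L. Polterovich, \emph{Rigid subsets of symplectic manifolds}, Compos. Math. 145 (2009).
\bibitem{FS} U. Frauenfelder, F. Schlenk, \emph{Hamiltonian dynamics on convex symplectic manifolds}, Israel J. Math. 159 (2007).
\bibitem{FP} J. Fresnel, M. van der Put, \emph{Rigid analytic geometry and its applications}, Birkh\"auser, 2004.
\bibitem{GG} V. Ginzburg, B. G\"urel, \emph{Action and index spectra and periodic orbits in Hamiltonian dynamics}, Geom. Topol. 13 (2009).
\bibitem{L} S. Lanzat, \emph{Quasi-morphisms and symplectic quasi-states for convex symplectic manifolds}, Int. Math. Res. Not. (2013); arXiv:1110.1555.
\bibitem{Laz} O. Lazarev, \emph{Maximal contact and symplectic structures}, J. Topol. 13 (2020).
\bibitem{M1} D. McDuff, \emph{Monodromy in Hamiltonian Floer theory}, Comment. Math. Helv. 85 (2010).
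\bibitem{M2} D. McDuff, \emph{Displacing Lagrangian toric fibers via probes}, Proc. Sympos. Pure Math. 82 (2011).
\bibitem{S} I. Smith, \emph{Floer cohomology and pencils of quadrics}, Invent. Math. 189 (2012).
\bibitem{U} M. Usher, \emph{Deformed Hamiltonian Floer theory, capacity estimates, and Calabi quasimorphisms}, Geom. Topol. 15 (2011).
\bibitem{V} S. Venkatesh, \emph{The quantitative nature of reduced Floer theory}, arXiv:2003.07995.
\end{thebibliography}

\end{document}
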